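\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\title{Time Stepping in the Einstein Toolkit: A Guide to the Cheapest Run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
The price of a Binary Black Hole simulation is largely set by how far its integrator advances for each evaluation of the field equations. This paper determines the best possible rate for any convex wave spectrum, with or without dissipation. Fourth-order linear multistep methods come arbitrarily close to the limit for all explicit methods, and we find the exact trade-off between their step size and their error constant. For undamped waves they reach $0.984$ of the limit with the same error constant, at equal work, as the best recent Einstein Toolkit integrator, which reaches $0.846$.

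The largest stable step of an explicit linear multistep method is also found for every order $p$, with any number of steps. There is a barrier at order five. For undamped waves, orders five to eight reach $0.614$ of the limit, and the general value is asymptotic to $2\ln p/p$. The results are analytic, and no simulations were run.
\end{abstract}
\hrule
\vspace*{1cm}

\tableofcontents
\newpage

\section{Introduction}

The Einstein Toolkit (ET) \cite{ET} lets anyone with enough computer time evolve a Binary Black Hole (BBH). Choustikov's guide \cite{Guide} showed that a student can rent this time from Amazon Web Services, but found it expensive. The GW150914 example needs 8700 core-hours, and 64 cores cost \$3.072 an hour, which comes to about \$418. The guide left open how best to set up such a run. Here we address the part of that question which is independent of the hardware, namely the choice of time integrator.

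The strongest result we know of for the ET is that of Sanches, Brandt, Kalinani, Ji and Schnetter \cite{Sanches}. They rate an integrator by the length of the imaginary axis on which it is stable, per evaluation of the right-hand side. The classical Runge--Kutta method (RK4) scores $2\sqrt2/4=0.707$. Their best method, RK4-2(1), was found by a numerical search and scores $2.53865/3=0.846$.

There is also an older theory. Jeltsch and Nevanlinna \cite{JN81} proved that no explicit method scores more than $1$, and that for undamped waves this value is approached by $k$-step methods of order $k=2,3,4$. They went on to bound error constants in terms of stability regions \cite{JN82}. Dekker \cite{Dekker} related the imaginary stability interval of a multistep method to its third-order error term, and obtained the bound $\sqrt3$ above order two, implicit methods included. Long intervals for one-step methods were given by Kinnmark and Gray \cite{KG}, and the orders at which Adams methods have any interval at all are discussed in \cite{GFR}. The use of positive functions in such problems goes back to Dahlquist \cite{Dahlquist}. Optimal error constants have recently been studied for stiff problems \cite{JLK}.

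This paper goes further in three ways. It reaches the limit at fourth order for every convex wave spectrum, it gives the exact price in accuracy of doing so, and it finds the optimal multistep step size at every order. Section \ref{req} states these results. Sections \ref{map} and \ref{build} turn the design of an integrator into a continued fraction, which sections \ref{four} and \ref{high} then analyse. Section \ref{use} gives a method ready to be coded and returns to the cost of GW150914.

\section{Requirements and Cost}\label{req}

After discretisation in space, the field equations become a system $\dot y=f(y)$. We use the usual linear model, in which an integrator must be stable on $\dot y=\lambda y$ for all $\lambda$ in a given set $\Omega$. Throughout, $\Omega$ is compact, convex and symmetric about the real axis. It lies in $\RE\lambda\le0$ and meets the imaginary axis in a segment $i[-b,b]$ with $b>0$. The \emph{undamped} case is $\Omega=i[-1,1]$. Artificial dissipation and upwinding thicken $\Omega$ to the left.

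With step $h$ and $z=h\lambda$, an explicit method using $s$ evaluations per step multiplies its stored values by a matrix $M(z)$, whose entries are polynomials of degree at most $s$. This covers Runge--Kutta methods, multistep methods and the hybrids of \cite{Sanches}. We use the following terms, where ``order $p$'' always means order at least $p$.

\begin{center}
\begin{tabular}{|| l | p{10.5cm} ||}
\hline
Term & Meaning\\
\hline\hline
Stable at step $h$ & All eigenvalues of $M(z)$ have modulus $\le1$ for $z\in h\Omega$.\\
\hline
Strongly stable & They have modulus $<1$, except for a simple eigenvalue $1$ at $z=0$.\\
\hline
Error constant $C$ & At order $p$, one eigenvalue is $\exp(z-Cz^{p+1}+O(z^{p+2}))$.\\
\hline
Reach $\eta$ & $h/s$. The number of evaluations in a run is proportional to $1/\eta$.\\
\hline
$\widehat C$ & $s^pC$. The leading relative error per unit time is $-\widehat C\lambda^{p+1}\eta^p$, so $\widehat C$ compares methods at equal work.\\
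\hline
\end{tabular}
\end{center}

An explicit Linear Multistep Method (LMM) has the form $\sum\alpha_jy_j=h\sum\beta_jf(y_j)$, with time levels counted from the oldest one stored. The real polynomials $\rho(\zeta)=\sum\alpha_j\zeta^j$ and $\sigma(\zeta)=\sum\beta_j\zeta^j$ are coprime, and $\deg\sigma<\deg\rho$. Here $s=1$, and the eigenvalues of $M(z)$ are the roots of $\rho-z\sigma$. The method has order $p$, on nonlinear problems too, exactly when \cite{HNW}
\begin{equation}\label{order}
\rho(e^x)/\sigma(e^x)=x+Cx^{p+1}+O(x^{p+2}).
\end{equation}
Let $\eta_p$ be the supremum of the stable steps of all explicit LMMs of order $p$, with any number of steps.

The answers depend on $\Omega$ through the conformal map $\varphi$ of its exterior onto the exterior of the unit disc, normalised by $\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$. Section \ref{map} shows that on the right half-plane, near the origin,
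\begin{equation}\label{L}
L(z):=\log\varphi(z)=\ell_1z-\ell_3z^3+\ell_5z^5-\cdots,\qquad \ell_j>0.
\end{equation}
In the undamped case $L=\arsinh$, so $(\ell_1,\ell_3,\ell_5)=(1,\frac16,\frac3{40})$. With $x=2\artanh t$, define numbers $m_j=m_j(h)$ by
\begin{equation}\label{G}
G_h(t):=\tanh\frac{L(x/h)-x}{2}=m_0t-m_1t^3+m_2t^5-\cdots.
\end{equation}

\begin{theorem}\label{T1}
(a) Every consistent explicit method that is stable at step $h$ has reach $h/s\le\ell_1$. The inequality is strict if the method has order three.

(b) For every $h<\ell_1$ there is an explicit fourth-order LMM that is strongly stable at step $h$.
\end{theorem}

So for every $\Omega$, and every explicit method of order three or more, some fourth-order LMM needs strictly fewer evaluations. The bound in (a) is in substance that of \cite{JN81}, and so is the undamped case of (b).

\begin{theorem}\label{T2}
Let $0<h<\ell_1$. Every explicit fourth-order LMM that is stable at step $h$ has
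\begin{equation}\label{Cstar}
C\ge C_*(h):=\frac{h\,(m_1^2-m_0m_2)}{16\,\ell_1m_0},
\end{equation}
and every $C>C_*(h)$ is the error constant of a strongly stable one. In the undamped case
\begin{equation}\label{N}
C_*(h)=\frac{N(h)}{720\,h^4(1-h)},\qquad N(h)=-45+90h-30h^2+11h^4-6h^5,
\end{equation}
and equality in \eqref{Cstar} is attained by a zero-stable six-step method.
\end{theorem}

\begin{theorem}\label{T3}
For each $j\ge0$, the values $\eta_{4j+1},\dots,\eta_{4j+4}$ all equal the smallest positive zero of
\[
D_j(h)=\det\big(m_{i+k}(h)\big)_{0\le i,k\le j}.
\]
Every $h<\eta_p$ is achieved by a strongly stable explicit LMM of order $p$. For every $\Omega$ we have $\eta_5<\eta_4=\ell_1$, and
\[
\eta_p=(2+o(1))\,\frac{\ln p}{b\,p}\qquad(p\to\infty).
\]
In the undamped case $\eta_5=\dots=\eta_8=0.6141\ldots$ is the root of $N$ in $(0,1)$.
\end{theorem}

\section{Mapping the Spectrum}\label{map}

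The set $\Omega$ is either a segment or a closed Jordan domain. In both cases $L$ extends continuously to $\RE z\ge0$, with $L(0)=0$. Its real part vanishes on $i[-b,b]$ and is positive elsewhere. By symmetry and the one-to-one boundary correspondence, $L$ is real on the positive axis and
\begin{equation}\label{arg}
0<\IM L(z)<\pi\qquad\text{when }\RE z\ge0,\ \IM z>0.
\end{equation}
Schwarz reflection continues $L$ to an odd analytic function on $|z|<b$.

Since $\RE L$ grows only logarithmically, it is the Poisson integral of its boundary values. For $x>0$,
\[
L(x)=\frac1\pi\int_{|\omega|>b}\frac{x\,\RE L(i\omega)}{x^2+\omega^2}\,d\omega,
\qquad\text{so}\qquad
\ell_{2j+1}=\frac1\pi\int_{|\omega|>b}\frac{\RE L(i\omega)}{\omega^{2j+2}}\,d\omega>0.
\]
This proves \eqref{L}. Enlarging $\Omega$ lowers its Green's function $\RE L$, so comparison with the segment also gives $b\ell_1\le1$.

\begin{proof}[Proof of Theorem \ref{T1}(a)]
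Let $M$ have size $k$. The trace of $M(z)^n$ is a polynomial of degree at most $sn$, bounded by $k$ on $h\Omega$. By the maximum principle it is bounded by $k|\varphi(z/h)|^{sn}$ outside $h\Omega$. The upper limit of $|\operatorname{tr}M^n|^{1/n}$ is the spectral radius, so every eigenvalue has modulus at most $|\varphi(z/h)|^s$. At a small $z=x>0$ this gives
\[
x+O(x^{p+1})\le\frac{s\ell_1}{h}\,x-\frac{s\ell_3}{h^3}\,x^3+O(x^5).
\]
Hence $h/s\le\ell_1$. If $p\ge3$, equality would contradict $\ell_3>0$.
\end{proof}

As a heavily damped example, let $\Omega$ be the left half of the unit disc. Then $\tanh(L/2)=3^{-1/2}\tan(\frac23\arctan z)$, so $\ell_1=4/(3\sqrt3)=0.770$. RK4 is stable on the half-disc of radius $2.61$ \cite{Tadmor}, which is a reach of $0.65$.

\section{Building a Method}\label{build}

\subsection{The Continued Fraction}

We use the variables $\zeta=e^x=(1+t)/(1-t)$, so that $|\zeta|>1$ is the half-plane $\RE t>0$. A function is called \emph{positive} if it is analytic with non-negative real part on this half-plane, and is real for real $t$. Let $\mathcal P$ be the class of positive functions that are also analytic at $t=0$ and vanish there.

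One classical fact is needed \cite{Akhiezer}. If $K\in\mathcal P$ is not identically zero, then $K'(0)>0$, and the \emph{reduction}
\[
K\longmapsto\frac1{K(t)}-\frac1{K'(0)\,t}
\]
gives a positive function that is analytic at $0$. The reduction removes the point mass at the origin from the Herglotz representation of $1/K$.

We apply the same operation formally to the odd series \eqref{G}. Put $T_0=G_h$ and $c_{j+1}=T_j'(0)$, and let $T_{j+1}$ be the reduction of $T_j$, for as long as $c_{j+1}\ne0$. Direct expansion gives
\begin{equation}\label{c}
c_1=m_0,\qquad c_2=\frac{m_1}{m_0^2},\qquad c_3=\frac{m_0(m_0m_2-m_1^2)}{m_1^2}.
\end{equation}
If $K_j$ also has derivative $c_{j+1}\neq0$ at the origin, its reduction $K_{j+1}$ satisfies
\begin{equation}\label{contact}
K_{j+1}-T_{j+1}=-\frac{K_j-T_j}{K_jT_j}.
\end{equation}
Each reduction therefore lowers the order of contact by two.

\subsection{From a Method to the Fraction}

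Take an explicit LMM of order $p\ge1$ that is stable at step $h$, and regard $F=\rho/\sigma$ as a function of $t$. Stability means that $F$ omits $h\Omega$ when $|\zeta|>1$. Thus $\Xi=\varphi(F/h)$ is meromorphic there, with $|\Xi|>1$. Because the method is explicit, $\Xi=\infty$ at $\zeta=\infty$, and Schwarz's lemma gives $|\Xi|\ge|\zeta|$. Set
\[
K_0=\frac{\Xi-\zeta}{\Xi+\zeta}.
\]
For small $t>0$ we have $F>0$, and so $K_0=\tanh\frac12\big(L(F/h)-x\big)$. This expression is analytic at $t=0$ and vanishes there. Together with $|\Xi|\ge|\zeta|$, it shows that $K_0\in\mathcal P$. By \eqref{order},
\begin{equation}\label{jet}
K_0-G_h=2^p\,\frac{\ell_1}{h}\,C\,t^{p+1}+O(t^{p+2}).
\end{equation}
If $p=2n$ and $c_1,\dots,c_n>0$, we can reduce $n$ times. By \eqref{contact} the result $K_n$ lies in $\mathcal P$, and
\begin{equation}\label{last}
K_n'(0)=c_{n+1}+\frac{(-4)^n\,\ell_1\,C}{h\,(c_1\cdots c_n)^2}.
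\end{equation}

\begin{lemma}\label{nec}
If an explicit LMM of order $2n-1$ is stable at step $h_1$, then $c_1,\dots,c_n>0$ at every $h<h_1$.
\end{lemma}

\begin{proof}
By convexity the method is stable at $h$, so $K_0\in\mathcal P$ and $K_0-T_0=O(t^{2n})$. Suppose that $j<n$ and $c_1,\dots,c_j>0$. By \eqref{contact}, $K_j-T_j=O(t^{2n-2j})$. Hence $K_j\in\mathcal P$ and $K_j'(0)=c_{j+1}$, so either $c_{j+1}>0$ or $K_j\equiv0$.

In the second case, undoing the reductions shows that $K_0$ is rational and is imaginary on the imaginary axis. Then $\Xi=\zeta(1+K_0)/(1-K_0)$ is a non-constant Blaschke product, and it maps $|\zeta|>1$ onto $|\Xi|>1$. Consequently $F$ takes every value outside $h\Omega$ on $|\zeta|>1$. Some of these values lie in $h_1\Omega$, which contradicts stability at $h_1$.
\end{proof}

\subsection{From the Fraction to a Method}

Below, $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constant factors.

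\begin{lemma}\label{suf}
Suppose that $c_1,\dots,c_n>0$ at step $h$, and let $\kappa>0$. There is an explicit LMM of order $2n$, strongly stable at step $h$, for which the right side of \eqref{last} equals $\kappa$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the closed right half-plane together with $t=\infty$. Define
\[
K_n=\frac{\kappa t}{1+\kappa t},\qquad K_{j-1}=\Big(\frac1{c_jt}+K_j\Big)^{-1}\quad(j=n,\dots,1).
\]
On $\Pi$ we have $\RE K_n\ge|K_n|^2$ and $\RE K_{j-1}\ge|K_{j-1}|^2\RE K_j$. By induction, $K_0$ is finite with positive real part on $\Pi\setminus\{0\}$, and $\RE K_0\gtrsim|t|^{2n+2}$ in $\Pi$ near $0$. Set
\begin{equation}\label{F0}
\Xi=\zeta\,\frac{1+K_0}{1-K_0},\qquad F_0=h\,\varphi^{-1}(\Xi).
\end{equation}
On $\Pi\setminus\{0\}$ we have $|\Xi|>1$, so $F_0$ is meromorphic and omits $h\Omega$. It has a pole at $\zeta=\infty$. Near $t=0$ it equals $hL^{-1}(x+2\artanh K_0)$, which is analytic. The local inverse $L^{-1}$ preserves the imaginary axis and has positive derivative at $0$, so
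\begin{equation}\label{margin}
\RE F_0\gtrsim\RE K_0\gtrsim|t|^{2n+2}\qquad\text{in $\Pi$ near $0$.}
\end{equation}
By \eqref{contact}, $K_0-G_h=O(t^{2n+1})$. Reading \eqref{jet} and \eqref{last} backwards gives $F_0=x+Cx^{2n+1}+O(x^{2n+2})$ with the required $C$.

It remains to make $F_0$ rational. In the variable $v=1/\zeta$, the set $\Pi$ is the closed unit disc, and $t=0$ is $v=1$. The function $F_0$ is meromorphic on a slightly larger disc. Subtracting its principal parts and then a Taylor polynomial at $v=1$, we can write
\[
F_0=R(v)+(1-v)^{2n+2}E(v),
\]
where $R$ is a real rational function and $E$ is analytic on a disc of radius greater than one. Let $F$ be obtained by replacing $E$ with a Taylor polynomial at $0$ of high degree. Then $|F-F_0|\le\varepsilon|1-v|^{2n+2}$ on the closed unit disc, with $\varepsilon$ as small as we wish.

In a fixed neighbourhood of $v=1$ within the disc, \eqref{margin} gives $\RE F>0$ for $v\ne1$. On the rest of the disc, $F_0$ stays a positive distance from $h\Omega$. So for small $\varepsilon$, $F$ omits $h\Omega$ except at $v=1$, where it has a simple zero.

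Write $F=\rho/\sigma$ in lowest terms. The pole at $\zeta=\infty$ makes this method explicit. It has the same order and error constant as $F_0$, and the omission of $h\Omega$ is strong stability.
\end{proof}

Let $J_n$ be the open set of $h>0$ at which $c_1,\dots,c_n>0$. Lemma \ref{nec} gives $(0,\eta_{2n-1})\subset J_n$, and Lemma \ref{suf} gives $J_n\subset(0,\eta_{2n})$. Since $\eta_{2n}\le\eta_{2n-1}$, we conclude that
\begin{equation}\label{J}
J_n=(0,\eta_{2n-1})=(0,\eta_{2n}).
\end{equation}

\section{Working at Fourth Order}\label{four}

Put $d=\ell_1/h-1$, $A=4\ell_3/h^3$ and $B=16\ell_5/h^5$. With $a=\artanh t$, the argument of $\tanh$ in \eqref{G} is $da-Aa^3+Ba^5-\cdots$. Expanding in $t$ gives
\begin{equation}\label{m}
m_0=d,\qquad m_1=A+\frac{d^3-d}3,\qquad m_2=B-(1-d^2)A+\frac d5-\frac{d^3}3+\frac{2d^5}{15}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
We have $c_1>0$ exactly when $h<\ell_1$. As $h\to\ell_1$, the number $m_1$ tends to $4\ell_3/\ell_1^3>0$. So $J_2$ contains every $h$ just below $\ell_1$, and $J_2=(0,\ell_1)$ by \eqref{J}. Now apply Lemma \ref{suf}.
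\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $h\in J_2$, equations \eqref{last} and \eqref{c} give
\[
K_2'(0)=\frac{m_0(m_0m_2-m_1^2)}{m_1^2}+\frac{16\,\ell_1m_0^2}{h\,m_1^2}\,C
=\frac{16\,\ell_1m_0^2}{h\,m_1^2}\,\big(C-C_*(h)\big).
\]
For a stable method $K_2\in\mathcal P$, so this quantity is non-negative. By Lemma \ref{suf}, a strongly stable method can give it any positive value.

In the undamped case, with $q=1/h$, equation \eqref{m} becomes
\[
m_0=q-1,\qquad m_1=q^3-q^2+\tfrac23q,\qquad m_2=2q^5-2q^4+q^3-\tfrac13q^2-\tfrac2{15}q.
\]
Therefore
\begin{equation}\label{D1}
m_1^2-m_0m_2=-q^6+2q^5-\tfrac23q^4+\tfrac{11}{45}q^2-\tfrac2{15}q=\frac{N(h)}{45h^6},
\end{equation}
which proves \eqref{N}.

To attain the bound, take $K_2=0$, so that $K_0=m_0^2t/(m_0+m_1t^2)$. Here $\varphi^{-1}$ is already rational, and \eqref{F0} defines the method
\begin{equation}\label{six}
\frac\rho\sigma=\frac h2\Big(\Xi-\frac1\Xi\Big),\qquad
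\Xi=\frac{(1+t)(m_0+m_0^2t+m_1t^2)}{(1-t)(m_0-m_0^2t+m_1t^2)}.
\end{equation}
As a function of $\zeta$, $\Xi$ is a Blaschke product of degree three with a pole at infinity. So the method is explicit and has six steps, and its error constant is $C_*(h)$. For $z=i\omega$ with $|\omega|<h$, the equation $\rho/\sigma=z$ gives two distinct values of $\Xi$ on the unit circle. Each is taken at three distinct points of $|\zeta|=1$, so all six roots are simple and have modulus one. Stability at $\omega=\pm h$ follows by continuity.
\end{proof}

In the undamped case, $C_*(h)\sim1/(36(1-h))$ as $h\to1$. The small coefficient allows a close approach to the limit: $C_*(0.9)=0.325$, $C_*(0.97)=0.976$ and $C_*(0.984)=1.79$. RK4 has $\widehat C=4^4/120=2.13$.

\section{Going Beyond Fourth Order}\label{high}

\subsection{The Barrier}

For a real polynomial $P$, let $H(P)$ be the coefficient of $\tau^{-1}$ in the expansion of $G_h(1/\tau)P(\tau)P(-\tau)$ at infinity. If $P=\sum_i(-1)^i(a_i\tau^{2i}+a_i'\tau^{2i+1})$, then
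\begin{equation}\label{H}
H(P)=\sum_{i,k}m_{i+k}\,a_ia_k+\sum_{i,k}m_{i+k+1}\,a_i'a_k'.
\end{equation}
Stieltjes' criterion \cite{Wall} states that $c_1,\dots,c_n>0$ if and only if the matrices $(m_{i+k})$ of size $\lceil n/2\rceil$ and $(m_{i+k+1})$ of size $\lfloor n/2\rfloor$ are positive definite. In other words,
\begin{equation}\label{crit}
h\in J_n\iff H(P)>0\text{ for every real }P\ne0\text{ of degree less than }n.
\end{equation}

\begin{lemma}\label{int}
Let $h<\ell_1$ and $\Lambda=\cot(bh/2)$. Then
\begin{equation}\label{rep}
H(P)=\frac1\pi\int_{-\Lambda}^{\Lambda}\nu(\omega)\,|P(i\omega)|^2\,d\omega-\frac2\pi\int_0^1\mu(\tau)\,P(\tau)P(-\tau)\,d\tau,
\end{equation}
where the weights are positive and are given by
\begin{align*}
\nu&=\frac{\sinh g}{\cosh g+\cos(\gamma-\theta)},&&|\omega|=\cot\frac\theta2,\quad g+i\gamma=L(i\theta/h),\quad bh<\theta\le\pi,\\
\mu&=\frac{2e^u\IM\xi}{|\xi-e^u|^2},&&\tau=\tanh\frac u2,\quad \xi=\varphi\big((u+i\pi)/h\big),\quad u\ge0.
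\end{align*}
\end{lemma}

\begin{proof}
The map $x=\log\frac{\tau+1}{\tau-1}$ takes the right half-plane, slit along $(0,1]$, onto the half-strip $\RE x>0$, $|\IM x|<\pi$. By \eqref{arg}, $|\IM(L(x/h)-x)|<\pi$ on the closed half-strip. So $\Gamma(\tau)=G_h(1/\tau)$ has no poles there. It tends to $-1$ as $\RE x\to\infty$, and is therefore bounded.

For $\tau=i\omega$ with $|\omega|>\Lambda$, the value of $\Gamma$ is imaginary. By reflection, $\Gamma$ is an odd analytic function outside the cross $[-1,1]\cup i[-\Lambda,\Lambda]$.

Now shrink the contour in $H(P)=\frac1{2\pi i}\oint\Gamma(\tau)P(\tau)P(-\tau)\,d\tau$ onto this cross. The vertical bar contributes the first integral in \eqref{rep}, with $\nu=\RE\Gamma(i\omega+0)$. Each horizontal arm contributes $\frac1\pi\int_0^1\IM\Gamma(\tau-i0)P(\tau)P(-\tau)\,d\tau$. Just below the slit we have $x=u+i\pi$ and $\Gamma=(\xi+e^u)/(\xi-e^u)$, whose imaginary part is $-\mu$. Finally, $\IM\xi>0$ by \eqref{arg}.
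\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}, except for the limit]
If $P$ is odd, then $P(\tau)P(-\tau)=-P(\tau)^2$, and both terms of \eqref{rep} are positive. So the second form in \eqref{H} is positive definite for every $h<\ell_1$, and only the first can fail.

It follows that $J_{2j+1}=J_{2j+2}$ is the set on which $(m_{i+k})_{0\le i,k\le j}$ is positive definite. By \eqref{J} this set is $(0,\eta_p)$ for each $p=4j+1,\dots,4j+4$. It is non-empty by the lower bound in section \ref{limit}. The determinant $D_j$ is positive on this interval. At its right end the matrix is semidefinite but not definite, so $D_j$ vanishes there. Lemma \ref{suf} supplies the strongly stable methods.

At $h=\ell_1$ we have $D_1=-m_1^2<0$, so $\eta_5<\ell_1$. In the undamped case $D_1=-N(h)/(45h^6)$ by \eqref{D1}. The derivative $N'=90-60h+44h^3-30h^4$ is positive on $[0,1]$, and $N(0.6141)<0<N(0.6142)$.
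\end{proof}

\subsection{The Limit of High Order}\label{limit}

Fix a small $\varepsilon>0$, let $h\to0$, and put $\Lambda_\varepsilon=\cot((1+\varepsilon)bh/2)$. Implied constants may depend on $\Omega$ and $\varepsilon$. We first show that
\begin{equation}\label{est}
\nu\lesssim1,\qquad
\nu\gtrsim1\ \text{ for }|\omega|\le\Lambda_\varepsilon,\qquad
\mu\gtrsim h\ \text{ for }\tau\le1-\varepsilon,\qquad
\int_0^1\mu\,d\tau\lesssim h\ln\frac1h.
\end{equation}

For $\theta/h\ge b$, the angle $\gamma$ stays in a compact part of $(0,\pi)$, by \eqref{arg} and because it tends to $\pi/2$ as $\theta/h\to\infty$. So $\cos(\gamma-\theta)$ is bounded away from $-1$, which gives the first estimate. The second holds because $\nu\ge\tanh(g/2)$, and $g\gtrsim1$ when $\theta/h\ge(1+\varepsilon)b$.

The Laurent series of $\varphi$ at infinity has real coefficients. Hence $\IM\xi\asymp1/h$ and $|\xi|\lesssim(1+u)/h$, uniformly in $u\ge0$. The third estimate follows. For the fourth, note that
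\[
\mu\,d\tau\le\frac{4\IM\xi}{|\xi-e^u|^2}\,du.
\]
For $u\le3\ln(1/h)$ the integrand is at most $4/\IM\xi\lesssim h$. For larger $u$ we have $e^u\ge2|\xi|$, so it is $O(e^{-2u}/h)$. This proves \eqref{est}.

Now fix $r>0$, put $h=r\ln n/(bn)$, and let $n\to\infty$.

\medskip
\noindent\emph{The lower bound.} Let $r<1$, and choose $\varepsilon$ so that $(1+\varepsilon)r<1$. For $P\ne0$ of degree less than $n$, expand $P(i\omega)$ in the Chebyshev polynomials $U_k(\omega/\Lambda_\varepsilon)$ of the second kind. These are orthogonal for the weight $(1-\omega^2/\Lambda_\varepsilon^2)^{1/2}\le1$, with squared norm $\pi\Lambda_\varepsilon/2$. They also satisfy $|U_k(iw)|\le e^{(k+1)|w|}$ for real $w$. The Cauchy--Schwarz inequality gives
\[
\max_{-1\le\tau\le1}P(\tau)^2\le\frac{2n}{\pi\Lambda_\varepsilon}\,e^{2n/\Lambda_\varepsilon}\,I,
\qquad I=\int_{-\Lambda_\varepsilon}^{\Lambda_\varepsilon}|P(i\omega)|^2\,d\omega.
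\]
Here $2n/\Lambda_\varepsilon\sim(1+\varepsilon)r\ln n$. By \eqref{est}, the first term of \eqref{rep} is $\gtrsim I$, while the second has size at most $n^{(1+\varepsilon)r-1+o(1)}I=o(I)$. So $h\in J_n$ for large $n$, by \eqref{crit}. The sets $J_n$ decrease with $n$, so none of them is empty.

\medskip
\noindent\emph{The upper bound.} Let $r>1$, and choose $\varepsilon$ so that $(1-2\varepsilon)r>1$. Let $k$ be the largest odd integer not exceeding $n$, and take
\[
P(\tau)=\tau^{-1}\sinh\big(k\arsinh(\tau/\Lambda)\big).
\]
This is a real even polynomial of degree $k-1$, and $k/\Lambda\sim\frac r2\ln n$. For $|\omega|\le\Lambda$ we have $|P(i\omega)|\le\min(k/\Lambda,1/|\omega|)$, so the first term of \eqref{rep} is $O(\ln n)$.

On $[1-2\varepsilon,1-\varepsilon]$ we have $P^2\ge n^{(1-2\varepsilon)r+o(1)}$ and $\mu\gtrsim h$. The subtracted term is therefore at least $n^{(1-2\varepsilon)r-1+o(1)}$, which exceeds the first for large $n$. So $H(P)<0$ and $h\notin J_n$.

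\medskip
By \eqref{J}, the two bounds give $\eta_{2n-1}=\eta_{2n}\sim\ln n/(bn)$. This completes the proof of Theorem \ref{T3}.\qed

\section{Using the Results}\label{use}

\subsection{An Example Method}

The optimal method \eqref{six} keeps all of its roots on the unit circle and is not designed to tolerate damping. A simpler method that does tolerate some is
\begin{equation}\label{ex}
55y_4-100y_3+8y_2+80y_1-43y_0=\frac h6\big(675f_3-1199f_2+649f_1-29f_0\big),
\end{equation}
where $f_j=f(y_j)$. It belongs to the four-step class considered in \cite{JN81}. The identities $\sum\alpha_jj^k=k\sum\beta_jj^{k-1}$ hold for $k=0,\dots,4$, so it has order four. The defect at $k=5$ gives $C=3359/2880=1.166$.

We claim that \eqref{ex} is stable for all $z$ in the circular segment
\[
\Sigma=\big\{z:\ \RE z\le0,\ \ |z|^2-9\RE z\le(12/13)^2\big\}.
\]
This set contains $i[-\frac{12}{13},\frac{12}{13}]$ and extends to about $-0.094$ on the real axis. To check the claim, write
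\[
F=\frac\rho\sigma=\frac{6t\,(4+7t+94t^2+5t^3)}{12+21t+278t^2+8t^3-319t^4}.
\]
Put $t=i\omega$ and $w=\omega^2$. The squared modulus of the denominator is
\[
Q=144-6231w+69292w^2+177428w^3+101761w^4>0,
\]
and
\begin{gather*}
\RE F=\frac{9570\,w^3(1-w)}{Q},\\
|F|^2-9\RE F-\frac{144}{169}=\frac{18\,(w-1)(3027w^3+737846w^2-54104w+1152)}{169\,Q}.
\end{gather*}
The first expression is positive for $0<w<1$, and the second for $1<w\le\infty$. So a root of $\rho-z\sigma$ can lie on the unit circle, for $z\in\Sigma$, only at $z=0$ and $z=F(\pm i)=\pm12i/13$.

The cubic in the numerator of $F$ has all its roots in $\RE t<0$, because its coefficients are positive and $7\cdot94>4\cdot5$. Hence the method is zero-stable, and all four roots lie inside the unit circle for small $z<0$. Removing the three exceptional points leaves $\Sigma$ connected, so the roots stay inside on the rest of $\Sigma$. The claim follows by continuity.

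\subsection{The Cost of GW150914}

We need the error constant of RK4-2(1). In the notation of Table 1 of \cite{Sanches}, that method applied to $\dot y=\lambda y$ gives $y_2=P(z)y_1+(q_1z+q_2z^2+q_3z^3)y_0$. Here $P$ is cubic, and
\[
q_1=b_0=-0.41862,\qquad q_2=b_2a_{20}+b_3a_{30}=-0.12616,\qquad q_3=b_3a_{32}a_{20}=-0.03497.
\]
Substituting $y_j=e^{jz}$ and collecting the terms in $z^5$ gives
\[
C=\tfrac1{120}-\tfrac1{24}q_1+\tfrac16q_2-\tfrac12q_3=0.0222,\qquad \widehat C=3^4C=1.80.
\]

The table compares the methods in the undamped model, which is the one used for tuning in \cite{Sanches}. The column $\widehat C$ measures the error at equal work, and $\widehat C\eta^4$ measures it at each method's own largest step. The last two columns assign the figures of \cite{Guide} to RK4 and rescale them by $1/\eta$. They assume that every method runs at the same fraction of its stability limit and that evaluations dominate the cost. They are not timings.

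\begin{center}
\begin{tabular}{|| l | c | c | c | c | c ||}
\hline
Method & Reach $\eta$ & $\widehat C$ & $\widehat C\eta^4$ & Core-hours & Price\\
\hline\hline
RK4 & 0.707 & 2.13 & 0.53 & 8700 & \$418\\
\hline
RK4-2(1) \cite{Sanches} & 0.846 & 1.80 & 0.92 & 7270 & \$349\\
\hline
Four-step method \eqref{ex} & 0.923 & 1.17 & 0.85 & 6660 & \$320\\
\hline
Six-step method \eqref{six}, $h=0.97$ & 0.970 & 0.98 & 0.86 & 6340 & \$304\\
\hline
Limit for all explicit methods & 1 & -- & -- & 6150 & \$295\\
\hline
\end{tabular}
\end{center}

Both multistep methods improve on RK4-2(1) in reach and in both measures of error. Theorem \ref{T2} also shows how much can be gained in either direction alone. At the reach of RK4-2(1), the error constant can be lowered from $1.80$ to $0.224$, a factor of eight. At its error constant, the reach can be raised from $0.846$ to $0.984$. Strongly stable methods come arbitrarily close to both of these optima.

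\section{Conclusion}

For every convex wave spectrum, the conformal map of its exterior fixes the least number of evaluations that an explicit integrator needs. Linear multistep methods approach this number at fourth order, with the accuracy given exactly by Theorem \ref{T2}. At fifth order and above they cannot approach it, however many past steps they store. For undamped waves they then fall behind even RK4.

Some limits of these results should be kept in mind. Theorems \ref{T2} and \ref{T3} concern methods with one evaluation per step. The bound of Theorem \ref{T1}(a) covers any number of stages, but not implicit schemes or schemes that treat different fields differently. For a damped spectrum, Lemma \ref{suf} does not bound the number of steps, and the short method \eqref{ex} tolerates much less damping than RK4.

Stored steps also use memory, and they must be rebuilt after regridding, as in \cite{Sanches}. How much of the predicted saving survives in a full BBH evolution remains to be measured in the ET itself.

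\end{document}
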